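# Local moves for rotationally symmetric plabic graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend Postnikov's theory of plabic networks to networks invariant under a rotation of any order, which may preserve or exchange the two colors. Such networks often cannot be chosen reduced. We show that they represent all symmetric points of the totally nonnegative Grassmannian, and we find a complete set of relations between them. Minimal symmetric graphs are connected by Postnikov's moves and at most two new moves, each of which turns a fixed graph at the center by one step. For the color-reversing half-turn, we prove Shevchenko's conjecture on the totally nonnegative Lagrangian Grassmannian.

## 1. Introduction

Postnikov [P1] described the **totally nonnegative Grassmannian** $\mathrm{Gr}_{\ge0}(k,N)$ by generators and relations. Every point is the boundary measurement of a **plabic network**. Two reduced graphs for the same positroid cell are related by local moves (see also [Th]). Two networks represent the same point exactly when they are related by moves, reductions and gauge transformations.

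Several subspaces of $\mathrm{Gr}_{\ge0}(k,N)$ arise from graphs with a symmetry. Karpman and Su [KS] studied mirror-symmetric graphs. Fraser [Fr] decomposed the fixed locus of a rotation into cells, and Pasquali, Thörnblad and Zimmermann [PTZ] studied the existence of rotation-invariant reduced graphs. Shevchenko [Sh] showed that graphs invariant under a color-reversing half-turn represent a Lagrangian Grassmannian $\mathrm{LG}^R_{\ge0}(n,2n)$. This space has since appeared in work on amplituhedra [Te].

Postnikov's theorems do not give the relations between symmetric graphs. A sequence of his moves usually destroys the symmetry, and Shevchenko's graphs are usually not reduced. She conjectured that two additional moves connect her minimal graphs [Sh, §5.7]. She also asked whether other bilinear forms correspond to symmetric graphs [Sh, Question 1.1].

**Question 1.1.** Given a symmetry of the disk, which points are represented by symmetric networks, and what are the relations between these networks?

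We answer this question for every rotation.

### 1.1. Main results

Fix $r\ge2$ and let $N=r\ell$. Let $\theta$ be the rotation of the disk by $\ell$ boundary vertices, possibly followed by the exchange of colors. In the color-reversing case we require $r$ to be even, and we put $k=n=N/2$. Objects fixed by $\theta$ are called **symmetric**.

In the color-reversing case, the symmetric points are the totally nonnegative subspaces isotropic for the form
$$R_\ell(x,y)=\sum_{i=1}^{2n}(-1)^{i-1}x_iy_{i+\ell},\qquad y_{i+2n}:=(-1)^{n-1}y_i. \tag{1.1}$$
There is one such form for every divisor $\ell$ of $n$, and $R_n$ is Shevchenko's form $R$.

Let $\Pi_f^\theta$ be the set of symmetric points in the positroid cell $\Pi_f$, and let $d(f)$ be its dimension. For a symmetric graph $G$, let $\nu(G)$ be the number of orbits of edges minus the number of orbits of interior vertices. We call $G$ **tidy** if every component meets the boundary and its only interior leaves are lollipops. We call $G$ **minimal** if it is tidy and $\nu(G)=d(f_G)$. Our conventions at the center of the disk are given in Section 3.1.

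A **symmetric move** or **symmetric reduction** is one of Postnikov's, performed simultaneously in $r$ disjoint disks permuted by $\theta$. To define the new moves, fix a minimal symmetric graph $W$ for the top cell of each Grassmannian in the following table.

| Symmetry | Grassmannians |
|---|---|
| color-preserving, $k\equiv0\pmod r$ | $\mathrm{Gr}(r,2r)$ |
| color-preserving, $k\equiv j\pmod r$, $0<j<r$ | $\mathrm{Gr}(j,2r)$, $\mathrm{Gr}(r+j,2r)$ |
| color-reversing, $r\equiv0\pmod4$ | $\mathrm{Gr}(r/2,r)$ |
| color-reversing, $r\equiv2\pmod4$ | $\mathrm{Gr}(r/2,r)$, $\mathrm{Gr}(r,2r)$ |

A **central rotation** cuts out a copy of $W$ lying in a symmetric disk around the center, turns it by one boundary vertex, and glues it back.

**Theorem 1.2.**

1. The fixed locus of $\theta$ is the disjoint union of the cells $\Pi_f^\theta\cong\mathbb R^{d(f)}$ over all symmetric permutations $f$. Every symmetric graph with permutation $f$ represents every point of $\Pi_f^\theta$ by a symmetric weighting.
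2. Every tidy symmetric graph satisfies $\nu(G)\ge d(f_G)$, and every symmetric $f$ has a minimal graph. For a minimal graph, boundary measurement is a homeomorphism from symmetric weightings modulo gauge onto $\Pi_f^\theta$.
3. Any two minimal graphs with the same permutation are related by symmetric moves and central rotations.
4. Two symmetric networks have the same boundary measurement if and only if they are related by symmetric gauge transformations, moves and reductions, central rotations, and, when $\theta$ preserves colors, the collapse of Section 3.1.

The cell decomposition in (1) is due to Fraser for color-preserving $\theta$, and to Shevchenko for the color-reversing half-turn. The main statements are (3) and (4).

For the color-reversing half-turn, Shevchenko's notion of minimality is stricter than ours: an edge must pass through the center whenever this saves a face. Her conjecture asks for a sequence of moves within this smaller class.

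**Theorem 1.3** (Shevchenko's conjecture). Let $G$ and $G'$ be tidy graphs that are minimal $\rho$-symmetric in the sense of [Sh], with $f_G=f_{G'}$. Then they are related by symmetric pairs of moves, double (M2) moves and double square moves.

**Example 1.4.** For the color-reversing rotation of order $4$, we can take $W$ to be a square, and the central rotation is the square move. For the color-reversing rotation of order $6$, the graph for $\mathrm{Gr}(3,6)$ consists of two concentric hexagons joined by six spokes, with legs on the outer hexagon. It has $13$ faces, whereas a reduced graph has $10$. Its central rotation exchanges all of its colors.

### 1.2. The method

The main step is Proposition 4.1, which brings an orbit of bridges to the boundary of a graph that need not be reduced. We apply Postnikov's theorem inside one sector of the disk, move the walls of the sector, and repeat. Passing bridges across a cut is analogous to the conjugations that Galashin and George use on the torus [GG].

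We then compare the possible outermost bridges, as in the proof of the word property for Coxeter groups and its version for twisted involutions [HH]. Reflections are not treated here, and we do not classify all bilinear forms with a good positive part.

Parts (1) and (2) of Theorem 1.2 are proved in Section 4, parts (3) and (4) in Section 5, and Theorem 1.3 in Section 6.

## 2. Background

We follow [P1], [La] and [FWZ].

### 2.1. Permutations and positroid cells

A **bounded affine permutation** of type $(k,N)$ is a bijection $f:\mathbb Z\to\mathbb Z$ with $f(i+N)=f(i)+N$ and $i\le f(i)\le i+N$, such that for every $i$ exactly $k$ integers $j<i$ have $f(j)\ge i$. These permutations index the positroid cells $\Pi_f\subset\mathrm{Gr}_{\ge0}(k,N)$. The top cell has $f(i)=i+k$.

An **inversion** is a pair $i<j$ with $f(i)>f(j)$. We call $i$ a black **lollipop** of $f$ if $f(i)=i$, and a white lollipop if $f(i)=i+N$.

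### 2.2. Plabic graphs

A **plabic graph** is a bipartite graph in a disk, with boundary vertices numbered clockwise, that has an almost perfect matching. Its boundary edges are called **legs**. A **network** is a plabic graph with positive edge weights. The boundary measurements of all networks on a graph $G$ lie in one cell $\Pi_{f_G}$.

The **moves** are the square move (M1) and the contraction or insertion of a bivalent vertex (M2). We use (M2) without comment to adjust colors when cutting and gluing. The **reductions** are:

- (R1) merging two parallel edges that bound a face;
- (R2) leaf removal;
- (R3) deleting a component that does not meet the boundary.

Each of these comes with a rule for the weights that preserves the boundary measurement. On weightings modulo gauge, a move is a homeomorphism. Neither moves nor reductions change the set of points represented by a graph or increase its number of faces. Moves between tidy graphs are understood not to create leaves.

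A tidy graph is **reduced** if no sequence of moves makes (R1) applicable. **Strands** turn maximally right at black vertices and maximally left at white vertices. A move preserves the way in which strands connect across the disk where it is performed.

**Theorem 2.1** ([P1, §13], [FWZ]). In a reduced graph, the strand from $i$ ends at $f_G(i)$ modulo $N$, and the lollipops of $f_G$ are those of the graph. Two reduced graphs with the same permutation are related by moves.

### 2.3. Bridges

Let $x_i(a)$ denote the bridge of weight $a$ that is white at leg $i$ and black at leg $i+1$. Let $y_i(a)$ denote the bridge with the opposite colors. We use the same symbols for the one-parameter groups of elementary matrices by which they act. The bridge $x_i$ exchanges the starting points of two strands, and $y_i$ exchanges their endpoints.

**Lemma 2.2** ([La, §7]). Let $X\in\Pi_f$, and let $s$ be the $N$-periodic transposition of $i$ and $i+1$.

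1. The bridge $x_i$ changes $f$ to $fs$ if $f(i)>f(i+1)$. The bridge $y_i$ changes $f$ to $sf$ if $f^{-1}(i)>f^{-1}(i+1)$. Otherwise they leave $f$ unchanged.
2. Adding to a reduced graph a bridge that changes $f$ gives a reduced graph, after any resulting leaves are contracted.
3. If $i<f(i)<f(i+1)\le i+N$, then $Xx_i(-a)$ is not totally nonnegative for large $a$.

Consider adjacent legs $i,i+1$ of a reduced graph, neither of them a lollipop. The strands starting there **cross** if $f(i)<f(i+1)$. In that case, Theorem 2.1 and Lemma 2.2 show that moves turn the graph into a reduced graph with the bridge $x_i$ attached. We say that we **extract** this bridge. In the same way, we can extract $y_i$ when the strands ending at $i,i+1$ cross.

**Theorem 2.3** (Karp [Ka]). For $0\le j\le r$, exactly one point $V_j\in\mathrm{Gr}_{\ge0}(j,r)$ is fixed by the cyclic shift.

## 3. Symmetric permutations and cells

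### 3.1. Symmetric graphs

Rotating a network applies the signed cyclic shift to its boundary measurement $X$. Exchanging colors replaces $X$ by $X^\perp$ with the signs of alternate coordinates changed [Sh, §3.1]. This gives the description (1.1), and it shows that symmetric networks represent symmetric points.

The center of a symmetric graph lies in a face, with two possible exceptions.

- If $\theta$ preserves colors, we allow a **central vertex** of degree $r$ and type $j$, where $0<j<r$. It stands for any network representing $V_j$, in the spirit of the Grassmannian graphs of [P2]. An ordinary vertex at the center is brought to this form by (M2), with $j=1$ or $j=r-1$. The graph consisting of a central vertex and its legs is the **star**.
- For the color-reversing half-turn, the center may lie on an edge. Replacing that edge by two parallel edges of half the weight changes neither $\nu$ nor the boundary measurement. In Theorem 1.2 we always make this replacement. Central edges return in Section 6.

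Every almost perfect matching uses some, but not all, of the edges at a central vertex. By symmetry, none of these edges is forced or forbidden, so leaf removal never reaches them.

Suppose that $\theta$ preserves colors and that the boundary of a central disk meets just one orbit of edges. By Theorem 2.3, the network inside the disk can be replaced by a star or by lollipops. We call this replacement a **collapse**.

For a tidy symmetric graph, fixing the gauge on a spanning forest of the quotient identifies symmetric weightings modulo gauge with $\mathbb R_{>0}^{\nu(G)}$. Euler's formula gives
$$\#\text{faces}=r\nu+1,\qquad r\nu+r,\qquad\text{or}\qquad 2\nu, \tag{3.1}$$
according as the center lies in a face, at a vertex, or on an edge.

### 3.2. Adding symmetric bridges

If $\theta$ preserves colors, call $f$ **symmetric** when $f(i+\ell)=f(i)+\ell$, and put $p=\ell$. If $\theta$ reverses colors, define $f^\dagger$ by
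$$f^\dagger(f(i)+\ell)=i+\ell+N,$$
call $f$ **symmetric** when $f^\dagger=f$, and put $p=2\ell$. Since exchanging colors reverses strands, symmetric points have symmetric permutations. In both cases $f(i+p)=f(i)+p$.

We say that $\theta$ has **Lagrangian type** if it reverses colors and $r\equiv2\pmod4$. Then $\theta^{r/2}$ is Shevchenko's symmetry.

Assume $p\ge2$. Let $s_i$ be the $p$-periodic transposition of $i$ and $i+1$. Put $s_i'=\mathrm{id}$ if $\theta$ preserves colors, and $s_i'=s_{i+\ell}$ otherwise.

Let $\beta_i(a)$ add the whole orbit of the bridge $x_i(a)$. This orbit consists of the $x_j(a)$ with $j\equiv i\pmod p$, together with the $y_{j+\ell}(a)$ if $\theta$ reverses colors. For $\ell\ge2$ these bridges are disjoint, and for $\ell=1$ they form a cycle with alternating colors. In both cases their matrices commute, so $\beta_i(a)\beta_i(b)=\beta_i(a+b)$.

**Definition 3.1.** An index $i$ is **removable** for a symmetric $f$ if $i<f(i)<f(i+1)\le i+N$. In this case put $f^{(i)}=s_i'fs_i$, unless this equals $f$, in which case put $f^{(i)}=fs_i$.

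**Lemma 3.2.** Let $f$ be symmetric. There is a symmetric $h\ne f$ that $\beta_i$ changes into $f$ if and only if $i$ is removable for $f$, and then $h=f^{(i)}$. For removable $i$, the case $s_i'fs_i=f$ occurs only in Lagrangian type, with $f(i)=i+n$ and $f(i+1)=i+n+1$.

*Proof.* For color-preserving $\theta$ this is Lemma 2.2. Otherwise write $s=s_i$ and $s'=s_i'$. We have $(hs)^\dagger=s'h^\dagger$. For symmetric $h$, the conditions $h(i)>h(i+1)$ and $h^{-1}(i+\ell)>h^{-1}(i+\ell+1)$ are equivalent, and $\beta_i$ changes $h$ exactly when they hold.

In that case the $x$-bridges give $hs$. The $y$-bridges then give $s'hs$, unless the inversions they would remove are already gone, which happens exactly when $s'h=hs$. These rules preserve symmetry and are inverse to $f\mapsto f^{(i)}$.

It remains to check boundedness. If $f(i)<f(i+1)$, then $i$ is removable exactly when $fs$ is bounded, or equivalently when $s'f$ is bounded. This is necessary, since $h=fs$ or $hs=s'f$. It is also sufficient: an interval $[a,f(a)]$ of length $1$ cannot be shortened by both $s$ and $s'$, nor one of length $N-1$ lengthened by both, because $i\not\equiv i+\ell\pmod p$.

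Finally, if $s'f=fs$, then $f(i)=j$ and $f(i+1)=j+1$ with $j\equiv i+\ell\pmod p$. Symmetry and periodicity give $i+\ell+N=f(j+\ell)=2j+\ell-i$. Hence $j=i+n$ and $n\equiv\ell\pmod{2\ell}$. ∎

The next proof adapts [Sh, §5.3].

**Lemma 3.3.** If $i$ is removable for $f$, then $(X,a)\mapsto X\beta_i(a)$ is a homeomorphism $\Pi^\theta_{f^{(i)}}\times\mathbb R_{>0}\to\Pi_f^\theta$.

*Proof.* Let $Y\in\Pi_f^\theta$. The point $Y\beta_i(a)$ depends polynomially on $a$ and lies in $\Pi_f^\theta$ for $a\ge0$. So for every real $a$ it is symmetric, and the Plücker coordinates that vanish on $\Pi_f$ vanish on it. The condition $Y\beta_i(-a)\in\Pi_f$ is therefore open in $(Y,a)$.

The set of $a$ for which $Y\beta_i(-a)$ is totally nonnegative is closed and stable under decreasing $a$. It is bounded above by Lemma 2.2(3), since we can add back all the bridges except $x_i$. Let $c(Y)$ be its maximum.

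By openness, $c(Y)>0$ and $Y\beta_i(-c(Y))\notin\Pi_f$. By Lemma 3.2 this point lies in $\Pi_{f^{(i)}}$, and so $Y\beta_i(-a)\in\Pi_f$ for all $a<c(Y)$. This proves bijectivity. The function $c$ is continuous because $\{c>a\}$ is open and $\{c\ge a\}$ is closed. ∎

### 3.3. Standard graphs

A **bridge graph** is obtained from the empty graph or a star by repeatedly inserting an orbit of lollipops or adding an orbit of bridges. It is **standard** if every orbit of bridges changes the permutation. Such an orbit leaves no lollipop at its own legs and creates none elsewhere. Hence a standard graph has the same lollipops as its permutation.

**Corollary 3.4.** Every symmetric $f$ has a standard graph. Standard graphs are minimal and parametrize their cells homeomorphically. Every bridge graph represents all symmetric points of its cell.

*Proof.* If $f$ has a lollipop, delete its orbit, which does not affect the cell. If $f$ has no lollipop and $p=1$, use a star and Theorem 2.3. If $f$ has no lollipop and $p\ge2$, some $i$ is removable and we pass to $f^{(i)}$, which has more inversions. This process ends.

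Each orbit of bridges increases $\nu$ by one, so the second statement follows from Lemma 3.3. For the last statement, suppose that $\beta_i$ does not change $f$. If $i$ is removable, the map $\Pi_f^\theta\times\mathbb R_{>0}\to\Pi_f^\theta$ is onto by Lemma 3.3. If not, then $f(i)=i$ or $f(i+1)=i+1+N$, and $\beta_i$ acts trivially. ∎

## 4. Extracting symmetric bridges

Call a tidy symmetric graph **irreducible** if no sequence of symmetric moves makes a symmetric reduction (R1) applicable. Such a graph need not be reduced. In Sections 4.1 and 4.2 we allow a central edge.

### 4.1. Lifted strands

Remove a small disk around the center. The remaining annulus has at most one orbit of legs on its inner boundary. Its universal cover is a strip, whose outer legs we number by $\mathbb Z$ from left to right.

Put $g(i)=j$ if the lifted strand from $i$ ends at the outer leg $j$, and put $g(i)=\infty$ if it ends on the inner boundary. Symmetric moves preserve $g$. We call $i$ a **crossing** of the graph if $g(i)$ strictly precedes $g(i+1)$ in the order
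$$i+1\prec i+2\prec\cdots\prec\infty\prec\cdots\prec i-1\prec i. \tag{4.1}$$

**Proposition 4.1.** Let $G$ be irreducible and have no lollipops. Assume that $\ell\ge2$, or that $\ell=1$, $\theta$ reverses colors and the center lies in a face.

1. We have $g(i)\ne i$ for all $i$, and $G$ has a crossing.
2. If $i$ is a crossing, then symmetric moves turn $G$ into $\beta_i(G')$ for a tidy symmetric graph $G'$.

### 4.2. Sectors

A **ray** is a path from the inner to the outer boundary of the annulus that is transverse to $G$ and whose $r$ rotations are disjoint. Its lifts cut the strip into **sectors** $S_j$, $j\in\mathbb Z$. In clockwise order, the legs of a sector lie on its left ray, the outer boundary, its right ray and the inner boundary. The strands of a sector are called **segments**.

If $G$ is irreducible and has no lollipops, every sector is reduced, for any choice of ray. Indeed, the sector is tidy, and any move or reduction in it can be repeated in all other sectors.

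We may therefore extract a bridge between two legs on a ray and then move the ray past this bridge, equivariantly. We say that we **slide** the bridge into the neighboring sector. This does not change the number $t$ of edges that the ray meets.

**Lemma 4.2.** Fix the gap between outer legs in which the ray ends. Choose the ray, and a graph related to $G$ by symmetric moves, so that $t$ is as small as possible. Then no segment has both ends on the same ray.

*Proof.* Suppose such a segment exists. Among all choices with minimal $t$, take one whose two legs are as close as possible. These legs are distinct, since a lollipop of a sector would be an interior leaf of the graph.

Suppose the legs are adjacent. Extracting the bridge between them leaves a lollipop. After contraction, both legs are thus attached to one vertex of degree at most three. Moving the ray past that vertex decreases $t$, a contradiction.

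Otherwise, consider the leg next to the start of our segment, in the direction of its end. The segment starting there crosses ours, since if it did not, it would be a shorter segment with both ends on the ray. Extract this bridge and slide it across the ray. Our segment becomes shorter, and it is unaffected by the bridge that enters the sector through the other ray. This is again a contradiction. ∎

With such a choice, every lifted strand crosses rays in one direction only.

*Proof of Proposition 4.1.* (1) Apply Lemma 4.2. A strand with $g(i)=i$ would stay in one sector, and would be a lollipop by Theorem 2.1.

By our assumptions there are more outer legs than inner legs, so some $g(i)$ is finite. If some finite value satisfies $g(i)>i$, take such an $i$ with $g(i)-i$ minimal. Then $i$ is a crossing. Otherwise, take $j$ with $g(j)$ finite and $j-g(j)$ minimal. Then $j-1$ is a crossing.

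(2) First let $\ell\ge2$. Apply Lemma 4.2 with a gap chosen so that $i$ and $i+1$ belong to the same sector $S_0$. Let $\gamma$ and $\delta$ be the lifted strands from $i$ and $i+1$. If their segments cross in $S_0$, we extract $x_i$ and are done.

A strand leaving $S_0$ through the right ray ends further right or at $\infty$, and similarly on the left. Since $i$ is a crossing, the only other possibility is that $\gamma$ and $\delta$ leave through the same ray. Suppose it is the right ray, the other case being the mirror image. On this ray, $\delta$ is nearer to the outer boundary than $\gamma$.

If they kept this order until one of them ended, we would have $g(i+1)\preceq g(i)$. So there is a first sector $S_j$, with $j\ge1$, that both enter through the left ray and in which they cross.

Extract bridges along the left ray of $S_j$ until no two segments starting on this ray cross. This amounts to sorting by adjacent transpositions. It creates no lollipops, because none of these segments ends on that ray. Now slide all the extracted bridges into $S_{j-1}$ at once.

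On the new ray between $S_{j-1}$ and $S_j$, the strand $\gamma$ is nearer to the outer boundary than $\delta$. So their first crossing is now in an earlier sector. Since $t$ is unchanged, we can repeat this until they cross in $S_0$.

Now let $\ell=1$, so that there are no inner legs. The symmetry exchanges strands moving right with strands moving left, and $g$ has period $2$. Since $i$ is a crossing, the strand from $i$ moves right. Its image ends at $i+1$ and moves left, so the strand ending at $i$ moves right as well.

Number the legs of the sector containing $i$ as $L_1,\dots,L_t$ on the left ray and $R_1,\dots,R_t$ on the right ray, starting from the outer boundary. The sector has segments $L_a\to i$ and $i\to R_b$.

If $b>1$, the segment ending at $R_{b-1}$ starts on the left ray and crosses $i\to R_b$. Extracting and sliding this bridge decreases $b$. The bridge that enters through the left ray has its colors exchanged, so it affects only segments moving left. We can decrease $a$ in the same way.

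When $a=b=1$, we extract the bridge between $L_1$ and $i$. This leaves a lollipop at $i$, so we can next extract a bridge between $L_1$ and $R_1$, which leaves a lollipop at $R_1$. After contraction, these three legs are attached to one white vertex. The orbit of this vertex forms the cycle $\beta_i$. ∎

### 4.3. Normal forms

**Corollary 4.3.** Symmetric moves, reductions and collapses turn every symmetric network into a network on a bridge graph.

*Proof.* We use induction on $\ell$ plus the number of faces. Using moves and reductions, make the graph irreducible. If it has lollipops, remove their orbits and apply induction.

Otherwise, if $\ell=0$, the graph is empty. If $\ell=1$ and $\theta$ preserves colors, collapse it. In the remaining cases Proposition 4.1 turns it into $\beta_i(G')$, and $G'$ has fewer faces. ∎

*Proof of Theorem 1.2(1) and (2).* The operations in Corollary 4.3 preserve the set of symmetric points represented by a graph. So (1) follows from Corollary 3.4. The inequality $\nu(G)\ge d(f_G)$ follows because a semialgebraic map cannot increase dimension.

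By Corollary 3.4, it remains to prove the following statement.
$$\text{Symmetric moves turn every minimal graph into a standard graph.} \tag{4.2}$$

Let $G$ be minimal. It is irreducible, since a reduction (R1) would represent its cell with $d(f_G)-1$ parameters. By induction on $\nu(G)+\ell$, we may assume that it has no lollipops.

If $p\le1$, then $\nu(G)=0$, so $G$ is empty or is a star up to (M2). Otherwise Proposition 4.1 turns $G$ into $\beta_i(G')$. Since $d(f_{G'})\le\nu(G')=d(f_G)-1$, these bridges change the permutation. Lemmas 3.2 and 3.3 give $d(f_{G'})=d(f_G)-1$. So $G'$ is minimal, and induction applies. ∎

**Remark 4.4.** A symmetric reduced graph is minimal, because its boundary measurement is injective modulo gauge. So Theorem 1.2(3) applies in particular to all reduced graphs invariant under a color-preserving rotation.

## 5. Moves between symmetric graphs

Call two minimal graphs **equivalent** if they are related by symmetric moves and central rotations. We prove Theorem 1.2(3) by induction on $d(f)+\ell$.

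By (4.2), it suffices to compare standard graphs. If $f$ has a lollipop, we delete its orbit from both graphs and use induction. If $p\le1$, there is only one standard graph. So we assume that $f$ has no lollipops and that $p\ge2$.

For removable $i$, the graphs $\beta_i(G')$ with $G'$ minimal for $f^{(i)}$ lie in a single equivalence class $\mathcal C_i$, by induction. By Proposition 4.1 and the proof of (4.2), a minimal graph with crossing $i$ belongs to $\mathcal C_i$. Thus every minimal graph belongs to some $\mathcal C_i$, and
$$\text{minimal graphs for }f\text{ with a common crossing are equivalent.} \tag{5.1}$$

Suppose that $f$ indexes one of the top cells in the table. The graph $W$ lies in some $\mathcal C_i$, and its successive rotations lie in $\mathcal C_{i+1},\mathcal C_{i+2},\dots$. Hence all these classes coincide. We exclude these top cells from now on.

### 5.1. Symmetries not of Lagrangian type

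By Lemma 3.2, each orbit of bridges in a standard graph replaces $f$ by $s_i'fs_i$. It acts on $g$ in the same way. So every $i$ has one of three **types** $c(i)\in\{\mathsf F<\mathsf C<\mathsf B\}$:

- type $\mathsf F$, coming from a black lollipop, with $g(i)=f(i)$;
- type $\mathsf C$, coming from the star, with $g(i)=\infty$;
- type $\mathsf B$, coming from a white lollipop, with $g(i)=f(i)-N$.

Put $e=N/p$. If $\theta$ reverses colors, also put $i^*=f(i)+\ell$, the starting point of the image of the strand from $i$.

**Definition 5.1.** A $p$-periodic function $c:\mathbb Z\to\{\mathsf F,\mathsf C,\mathsf B\}$ is **admissible** for $f$ if:

1. $c(i)\ge c(j)$ for every inversion $i<j$;
2. exactly $\lfloor k/e\rfloor$ residues modulo $p$ have type $\mathsf B$, and exactly $\lceil k/e\rceil$ have type $\mathsf C$ or $\mathsf B$;
3. $c(i^*)\ne c(i)$ for all $i$, when $\theta$ reverses colors.

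**Lemma 5.2.** Suppose that $f$ has no lollipops and that admissible functions $c,c'$ both equal $\mathsf F$, or both equal $\mathsf B$, at some index. Then there is an $i$ with $f(i)<f(i+1)$ such that $c(i)=c'(i)=\mathsf F$ or $c(i+1)=c'(i+1)=\mathsf B$. This $i$ is a crossing of every standard graph with type function $c$ or $c'$.

*Proof.* Among the indices with common value $\mathsf F$, choose $i$ minimizing $f(i)-i$. If $f(i)>f(i+1)$, then $i+1$ also has common value $\mathsf F$, contradicting minimality. For $\mathsf B$, choose $i+1$ maximizing $f(i+1)-(i+1)$. The last assertion follows from (4.1). ∎

**Lemma 5.3.** The type functions of standard graphs for a symmetric $f$ are exactly the admissible functions.

*Proof.* Admissibility holds for the star. It is preserved when lollipops are inserted, since a black lollipop can only be the second member of an inversion and a white one only the first. It is preserved by the bridges of a standard graph, which only remove inversions.

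Conversely, let $c$ be admissible, and suppose $f(i)=i$. There are $k$ inversions $j<i$, and each residue class modulo $p$ contains at most $e$ of these $j$. So at least $\lceil k/e\rceil$ other residues have type at least $c(i)$. Condition (2) forces $c(i)=\mathsf F$. Similarly, a white lollipop $i$ has $N-k$ inversions $i<j$, which forces $c(i)=\mathsf B$. We can therefore delete an orbit of lollipops and use induction.

If there are no lollipops and $p=1$, we take the star. If $p\ge2$, take $i$ from Lemma 5.2 with $c'=c$. The inversions gained by passing to $f^{(i)}$ come from the pair $i,i+1$ and its images under the symmetry. Since $c(i)\le c(i+1)$, the function $c\circ s_i$ is admissible for $f^{(i)}$. Realize it by induction and add $\beta_i$. ∎

By (5.1), it now suffices to join any two admissible functions by a chain in which consecutive members share a value $\mathsf F$ or $\mathsf B$ at some index.

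Suppose that $\theta$ preserves colors. Inversions generate a partial order on $\mathbb Z/p$, because $f(i)-i>f(j)-j$ for an inversion $i<j$. The admissible functions are obtained by cutting linear extensions of this order into three blocks of the prescribed sizes.

Linear extensions are connected by adjacent transpositions, each of which changes $c$ at two residues at most. If $p\ge3$ and $c$ changes, a third residue is unchanged. Its type is not $\mathsf C$, since a residue of type $\mathsf C$, if present, takes part in the change. If $p=2$, then $f$ is not a top cell, so the two residues are comparable and $c$ is unique.

Suppose that $\theta$ reverses colors. There are $\ell$ residues of each of the types $\mathsf F$ and $\mathsf B$. If $c$ and $c'$ agree nowhere, condition (1) shows that every inversion joins indices of equal type. For $\ell=1$ this makes $f$ the excluded top cell.

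For $\ell\ge2$, choose $i$ with $c(i)=\mathsf F$ and $f(i)-i$ maximal. Then $f(i^*)-i^*=N-(f(i)-i)$ is minimal among indices of type $\mathsf B$. Exchanging the types of $i$ and $i^*$ gives an admissible function that shares a value with both $c$ and $c'$.

### 5.2. Symmetries of Lagrangian type

Now $n\equiv\ell\pmod p$, and $w(i)=f(i)-n$ is an involution. By Lemma 3.2, $\beta_i$ changes $w$ exactly when $w(i)>w(i+1)$. If $w$ exchanges $i$ and $i+1$, these become fixed points. Otherwise $w$ is conjugated by $s_i$.

We record the strands of a standard graph by **arrows** on $\mathbb Z$. An arrow $a\to b$ means that
$$g(a)=b+n,\qquad g(b)=a-n.$$
A black lollipop at $a$ and its white partner contribute the arrow $a\to a-n$. Adding $\beta_i$ applies $s_i$ to both ends of every arrow. Thus each $i$ with $g(i)\ne\infty$ is an end of exactly one arrow.

**Lemma 5.4.** In a standard graph, the arrows pointing left are exactly the two-cycles of $w$.

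*Proof.* This is preserved by inserting lollipops. The only arrows whose direction is changed by $\beta_i$ are those joining $i$ and $i+1$, and their translates. Since $w(i)>w(i+1)$, such an arrow cannot join two fixed points of $w$. So it points left, and it turns to the right precisely as its two-cycle disappears. In all other cases, both the arrows and the two-cycles are moved by $s_i$. ∎

Suppose that $w\ne\mathrm{id}$. Choose $i$ minimizing $f(i)-i$, so that $f(i)<i+n$. In every standard graph, Lemma 5.4 gives $g(i)=f(i)$. It also gives one of
$$g(i+1)=f(i+1)>f(i),\qquad g(i+1)>i+1+n,\qquad g(i+1)\le i,\qquad g(i+1)=\infty.$$
These correspond to $i+1$ being the tail of an arrow pointing left, the tail of one pointing right, the head of an arrow, or on no arrow. In each case $i$ is a crossing, so we are done by (5.1).

Suppose that $w=\mathrm{id}$. Since the top cells in the table are excluded, we have $p\ge6$. Let $j\not\equiv i,i\pm1\pmod p$, and let $G''$ be a standard graph with involution $s_is_j$. The standard graph $\beta_i(\beta_j(G''))$ has arrows $i\to i+1$ and $j\to j+1$. Both $i$ and $j$ are crossings, so $\mathcal C_i=\mathcal C_j$.

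The complement of a $p$-cycle is a connected graph for $p\ge5$, so all the classes coincide. This completes the proof of Theorem 1.2(3). ∎

### 5.3. Relations between networks

By Theorem 1.2(2), both $W$ and its rotation parametrize the symmetric part of the top cell bijectively. So a central rotation acts on weights in a unique way, up to gauge, that preserves the boundary measurement.

*Proof of Theorem 1.2(4).* All the listed operations preserve the boundary measurement. For the converse, we first turn an arbitrary symmetric network into a standard one.

By Corollary 4.3 we may assume that its graph is a bridge graph. Consider the first orbit $\beta_i(a)$ that does not change the permutation. It is attached to a standard network, with permutation $f$.

If $i$ is removable for $f$, use part (3) to give this standard network an outermost orbit $\beta_i(b)$. Then (M2) and (R1) merge the two orbits into $\beta_i(a+b)$. If $i$ is not removable, there is a black lollipop at $i$ or a white lollipop at $i+1$, and leaf removal deletes the orbit $\beta_i(a)$. Repeating this gives a standard network.

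Two standard networks with the same boundary measurement can be moved to the same graph by (3). Their weights are then gauge equivalent by (2). ∎

## 6. The Lagrangian Grassmannian

Let $\theta$ be the color-reversing half-turn, so that $\ell=n$. In [Sh], a **minimal $\rho$-symmetric** graph for $f$ parametrizes $\Pi_f^\theta$ and has $2d(f)$ faces if $w=f-n$ has a fixed point, and $2d(f)+1$ faces otherwise.

The **double (M2) move** inserts two bivalent vertices on the central edge. The **double square move** concerns the ladder with three rungs and four legs, whose middle rung is the central edge. It replaces this ladder by any of its rotations through a multiple of $90^\circ$.

*Proof of Theorem 1.3.* By (3.1), both graphs have $\nu=d(f)$. They have a central edge exactly when $w$ has a fixed point.

Suppose that $w$ has no fixed point. This property persists when we delete lollipops or pass to $f^{(i)}$. So the induction of Section 5 never meets a top cell with $n\ge1$, and it uses symmetric moves only.

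Suppose that $w$ has a fixed point. We repeat the induction within the class $\mathcal E$ of tidy symmetric graphs that have a central edge and satisfy $\nu=d(f)$. Doubling the central edge shows that Theorem 1.2(1) and the inequality $\nu\ge d(f)$ hold for graphs with a central edge. In particular, graphs in $\mathcal E$ are irreducible.

For $n\ge2$, Proposition 4.1 applies to those without lollipops, and its moves keep the central edge, up to double (M2) moves. For $n=1$, a graph in $\mathcal E$ has two faces. It is therefore a path, which contracts to a single edge. So the proof of (4.2) turns every graph in $\mathcal E$ into one obtained from a single edge by inserting lollipops and adding bridges that change the permutation. These play the role of standard graphs.

Such a graph exists whenever $w$ has a fixed point. To see this, we descend as in Corollary 3.4, deleting lollipops as they appear. If $w\ne\mathrm{id}$, take $i$ minimizing $f(i)-i$. Passing to $f^{(i)}$ then only conjugates $w$. If $w=\mathrm{id}$ and $n\ge2$, take any $i$, which leaves $2n-2$ fixed points modulo $2n$. We end at the single edge.

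The single edge has no arrows and has $w=\mathrm{id}$, so Lemma 5.4 holds for these graphs. The argument of Section 5.2 therefore applies whenever $w\ne\mathrm{id}$. It also applies when $w=\mathrm{id}$ and $n\ge3$, since $s_is_j$ then has fixed points and $G''$ can be taken in $\mathcal E$.

Only the case $w=\mathrm{id}$, $n=2$ remains. The ladder belongs to $\mathcal E$, and its two outer rungs form an orbit of bridges. So it lies in some class $\mathcal C_i$, and its rotations lie in $\mathcal C_{i+1}$, $\mathcal C_{i+2}$ and $\mathcal C_{i+3}$. The double square move identifies these four classes. ∎

## References

[FWZ] S. Fomin, L. Williams, A. Zelevinsky, *Introduction to cluster algebras, Chapter 7*, arXiv:2106.02160.

[Fr] C. Fraser, *Cyclic symmetry loci in Grassmannians*, arXiv:2010.05972.

[GG] P. Galashin, T. George, *Move-reduced graphs on a torus*, arXiv:2212.12962.

[HH] M. Hansson, A. Hultman, *A word property for twisted involutions in Coxeter groups*, J. Combin. Theory Ser. A 161 (2019).

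[Ka] S. N. Karp, *Moment curves and cyclic symmetry for positive Grassmannians*, Bull. Lond. Math. Soc. 51 (2019).

[KS] R. Karpman, Y. Su, *Combinatorics of symmetric plabic graphs*, J. Comb. 9 (2018).

[La] T. Lam, *Totally nonnegative Grassmannian and Grassmann polytopes*, Current Developments in Mathematics 2014.

[PTZ] A. Pasquali, E. Thörnblad, J. Zimmermann, *Existence of symmetric maximal noncrossing collections of $k$-element sets*, J. Algebraic Combin. 52 (2020).

[P1] A. Postnikov, *Total positivity, Grassmannians, and networks*, arXiv:math/0609764.

[P2] A. Postnikov, *Positive Grassmannian and polyhedral subdivisions*, arXiv:1806.05307.

[Sh] O. Shevchenko, *Rotationally symmetric plabic graphs and the Lagrangian Grassmannian*, arXiv preprint, November 2025.

[Te] R. J. Tessler, *Symmetric amplituhedra I: Spinor helicity*, arXiv:2609.35604.

[Th] D. P. Thurston, *From dominoes to hexagons*, arXiv:math/0405482.
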